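\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\NE}{\operatorname{NE}}

\begin{document}
\title[Point blow-ups which are Fano]{Point blow-ups which are Fano:
a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\let\thefootnote\relax
\footnotetext{Keywords: Fano manifolds, blow-ups, extremal contractions.
A.M.S. classification: 14J45, 14E30.}}

\noindent{\bf R\'esum\'e :} Nous donnons une d\'emonstration courte,
uniforme en la dimension, du th\'eor\`eme de Bonavero, Campana et
Wi\'sniewski sur les \'eclatements ponctuels qui sont de Fano.

\bigskip

\noindent{\bf Abstract:} We give a short proof, uniform in the dimension,
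of the theorem of Bonavero, Campana and Wi\'sniewski on point blow-ups
which are Fano.

\section*{Introduction}

Blowing up a point of an $n$-dimensional manifold lowers the anticanonical
degree of each curve through that point by at least $n-1$. The result is
therefore seldom a Fano manifold, that is, one with ample anticanonical
bundle. Bonavero, Campana and Wi\'sniewski \cite{BCW02} found all the cases
in which it is. The purpose of this Note is to give a simpler proof of
their theorem:

\begin{theo}\label{main}
Let $a$ be a point of a connected complex projective manifold $X$ of
dimension $n\geq 3$. The blow-up $\tilde X$ of $X$ at $a$ is Fano exactly
when, up to isomorphism, one of the following holds:
\begin{enumerate}
\item[(i)] $X=\PP^n$, with $a$ arbitrary;
\item[(ii)] $X$ is the smooth quadric ${\mathcal Q}_n$, with $a$ arbitrary;
\item[(iii)] $X$ is the blow-up $V_d$ of $\PP^n$ along a smooth
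hypersurface $Y$ of degree $d$ of a hyperplane $H$, where $1\leq d\leq n$,
and $a$ lies over $\PP^n\setminus H$.
\end{enumerate}
\end{theo}

The proof in \cite{BCW02} follows the exceptional divisor through two
successive contractions of $\tilde X$, shows that it remains embedded, and
recovers $X$ by an elementary transformation. It uses Lazarsfeld's theorem
on smooth images of projective space \cite{Laz84} and, for $n=3$, the
classification of Fano threefolds. Tsukioka \cite{Tsu06} reworked the first
contraction to allow any negative normal bundle, keeping Lazarsfeld's
theorem and the second contraction; see \cite{Fuj12,CD15,LZ18} for further
generalisations. The list of manifolds also follows from
\cite[Theorem 1.4]{CD15} together with the much deeper numerical
characterisations of $\PP^n$ and ${\mathcal Q}_n$
\cite{CMSB02,Miy04,DH17}. None of these results is used here.

Our proof rests on one statement, Proposition \ref{cone}: unless $X$ is
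$\PP^n$, it contains a divisor which is topologically a cone with vertex
$a$. If $X$ has Picard number one, the Lefschetz theorem for this possibly
singular divisor shows that $X$ has index at least $n$. Otherwise the cone
gives a blow-down $X\to Z$, and the same proposition, applied to $Z$, forces
$Z\simeq\PP^n$. We need no transversality statement, no elementary
transformation and no special argument in dimension three. Apart from
textbook facts, we rely on the four general theorems recalled in
Section~\ref{prelim}, each of which already appears in some form in
\cite{BCW02}.

Several steps have precedents. Lemma \ref{ray} is standard
(\cite{Tsu06}, \cite[Lemma 2.1]{Fuj12}, \cite[Lemma 3.1]{CD15}). From
\cite{BCW02} we take the use of negative curves on ruled surfaces, the remark
that curves of anticanonical degree one avoid the centre of a Fano blow-up,
and the pairing of the Lefschetz and Kobayashi--Ochiai theorems. The
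integrality argument in Lemma \ref{conic} is a short form of that of
\cite[Lemma 1]{Tsu06}, and our check that a blow-down stays Fano follows
\cite[Lemma 3]{Tsu06}. Blowing $X$ down with the help of a divisor covered
by curves through one point is the strategy of \cite[Theorem 1.4]{CD15},
where the target is identified by \cite{CMSB02}. Lemma \ref{hyperplane} is
classical projective geometry.

\section{Preliminaries}\label{prelim}

Manifolds are complex, projective and connected, and curves are irreducible.
We write $\equiv$ for numerical equivalence and $\rho$ for the Picard
number. Let $V$ be a Fano manifold of dimension $n\geq3$. We use the
following results.

\begin{enumerate}
\item[(A)] \emph{Cone and contraction theorems} \cite[Theorem 3.7]{KM98}.
The cone $\NE(V)$ spanned by the classes of curves is finitely generated.
Each extremal ray $R$ has a contraction $V\to W$, with connected fibres and
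$W$ normal and projective, which contracts exactly the curves with class in
$R$. A $\QQ$-divisor which vanishes on $R$ is numerically a pull-back
from $W$.

\item[(B)] \emph{Ando's theorem} \cite{And85}, \cite[Theorem 1.2]{Wis91}.
If all fibres of such a contraction have dimension at most one, then $W$ is
smooth, and $V\to W$ is either a conic bundle (possibly without singular
fibres) or the blow-up of a submanifold of codimension two. The
one-dimensional fibres have anticanonical degree $2$ in the first case and
$1$ in the second.

\item[(C)] \emph{The Kobayashi--Ochiai theorem} \cite{KO73}.
Suppose that $-K_V\equiv rL$ with $L$ a line bundle and $r$ an integer. If
$r\geq n+1$ then $V\simeq\PP^n$, and if $r=n$ then $V\simeq{\mathcal Q}_n$.

\item[(D)] \emph{The Lefschetz theorem} \cite[Corollary 7.3]{Mil63}.
If $\Delta\subset V$ is an ample prime divisor, smooth or not, then
$H_2(\Delta,\ZZ)\to H_2(V,\ZZ)$ is surjective.
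\end{enumerate}

If a manifold $Z$ is the image of $V$ under a morphism, then $\NE(Z)$ is the
image of $\NE(V)$, so it is closed by (A). By Kleiman's criterion, \emph{$Z$
is then Fano as soon as $-K_Z$ is positive on every curve.}

Throughout, $\pi:\tilde X\to X$ is the blow-up of $a$ and
$D\simeq\PP^{n-1}$ is its exceptional divisor, so that
$\OO_D(D)\simeq\OO(-1)$. A curve $C\subset X$ and its strict transform
$\tilde C$ satisfy
$$-K_X\cdot C=-K_{\tilde X}\cdot\tilde C+(n-1)\,D\cdot\tilde C.$$
Hence, if $\tilde X$ is Fano, then $X$ is Fano and
\begin{equation}\label{degree}
-K_X\cdot C\geq n\quad\text{for every curve $C$ through $a$.}
\end{equation}

We dispose first of the easy implication.

\begin{lemm}\label{direct}
In each of the three cases of Theorem \ref{main}, $\tilde X$ is Fano.
\end{lemm}

\begin{proof}
Let $h$ be the pull-back to $\tilde X$ of the hyperplane class of $\PP^n$ or
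${\mathcal Q}_n$. Both $h$ and $h-D$ are globally generated. We have
$-K_{\tilde X}=2h+(n-1)(h-D)$ in case (i) and
$-K_{\tilde X}=h+(n-1)(h-D)$ in case (ii).

In case (iii), let $G$ be the exceptional divisor over $Y$. Choose
coordinates with $a=[1:0:\dots:0]$ and $Y=\{x_0=f(x_1,\dots,x_n)=0\}$. The
form $f$ and the products of $x_0$ with the monomials of degree $d-1$ in
$x_1,\dots,x_n$ generate the ideal sheaf
${\mathcal I}_Y\cdot{\mathfrak m}_a^{d-1}$: near $a$ the coordinate $x_0$ is
invertible, and elsewhere one of the other coordinates is. So $dh-G-(d-1)D$
is globally generated, and
$$-K_{\tilde X}=h+(n-d)(h-D)+\bigl(dh-G-(d-1)D\bigr).$$

In all cases $-K_{\tilde X}$ is globally generated, and it is positive on
the curves on which $h$ is positive. It is also positive on the other
curves, since these lie in $D$ or are fibres of $G\to Y$. It therefore
defines a finite morphism and is ample.
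\end{proof}

\section{Preparatory results}

\begin{lemm}\label{ray}
Let $V$ be a Fano manifold of dimension $n\geq3$ with $\rho(V)\geq2$, and
let $\Delta$ be a prime divisor whose curves are all numerically
proportional in $V$. Then $V$ has an extremal ray $R$ with
$\Delta\cdot R>0$ whose contraction is finite on $\Delta$ and is of one of
the two types in {\rm (B)}.
\end{lemm}

\begin{proof}
The divisor $\Delta$ is positive on some curve, hence on some extremal ray
$R$. Let $\psi:V\to W$ be the contraction of $R$. As $\rho(V)\geq2$, the
variety $W$ is not a point.

If $\psi$ contracts one curve of $\Delta$, it contracts all of them, so
$\psi(\Delta)$ is a point. A hyperplane section of $W$ through this point
pulls back to $k\Delta+T$, where $k>0$ and $T\geq0$ does not contain
$\Delta$. A curve $C\subset\Delta$ not contained in $T$ then gives
$0=k\Delta\cdot C+T\cdot C>0$, which is absurd. So $\psi$ is finite on
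$\Delta$. A surface in a fibre of $\psi$ would meet $\Delta$, because
$\Delta\cdot R>0$, and would therefore contain a curve of $\Delta$. Hence
the fibres have dimension at most one, and (B) applies.
\end{proof}

Applied to the exceptional divisor, this lemma produces the cone announced
in the introduction.

\begin{prop}\label{cone}
Suppose that $\tilde X$ is Fano and that $X\not\simeq\PP^n$. Then $X$
contains a prime divisor $E$ which is a union of curves through $a$, called
its \emph{rulings}, such that for each ruling $C$:
\begin{enumerate}
\item[a)] the strict transform $\tilde C$ satisfies
$-K_{\tilde X}\cdot\tilde C=1$;
\item[b)] the class of $C$ generates $H_2(E,\ZZ)$.
\end{enumerate}
In particular, every curve of $E$ is numerically equivalent in $X$ to a
positive multiple of $C$.
\end{prop}

\begin{proof}
Let $\varphi:\tilde X\to W$ be the contraction given by Lemma \ref{ray} for
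the divisor $D$. By Lemma \ref{conic} below, it is not a conic bundle. So it
is the blow-up of a submanifold $S\subset W$ of dimension $n-2\geq1$. Its
exceptional divisor $\tilde E\to S$ is a $\PP^1$-bundle, whose fibres have
anticanonical degree $1$, meet $D$, and are not contained in $D$. Put
$E=\pi(\tilde E)$ and take the images of the fibres as rulings. Then a)
holds.

Each fibre meets $D$ in a single point. To see this, take a curve of $S$
through the corresponding point, and let $\Sigma$ be the ruled surface
obtained by pulling $\tilde E$ back to the normalisation of that curve. The
map $\Sigma\to X$ is generically finite and contracts every component of the
preimage of $D$. By the Hodge index theorem, these components have negative
self-intersection. But a ruled surface carries at most one curve of negative
self-intersection, and such a curve is a section
\cite[V.2.20 and V.2.21]{Har77}.

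Thus the set $\sigma=D\cap\tilde E$ maps bijectively, hence
homeomorphically, onto $S$. So $(\tilde E,\sigma)\to S$ is a bundle of
pointed oriented $2$-spheres, and $E$ is obtained from $\tilde E$ by
collapsing $\sigma$ to the point $a$. The Thom isomorphism gives
$$H_2(E,\ZZ)\simeq H_2(\tilde E,\sigma;\ZZ)\simeq H_0(S,\ZZ)=\ZZ,$$
with any fibre as a generator. This proves b).
\end{proof}

\begin{lemm}\label{conic}
Suppose that $\tilde X$ is Fano and that an extremal contraction
$\varphi:\tilde X\to W$ is a conic bundle which is finite on $D$. Then
$X\simeq\PP^n$.
\end{lemm}

\begin{proof}
Let $m$ be the degree of the finite surjective map $D\to W$. The
$\QQ$-divisor
$$N=-K_{\tilde X}-\frac2m\,D=\pi^*(-K_X)-tD,
\qquad\text{where } t=n-1+\frac2m,$$
has degree zero on the fibres, so it is numerically a pull-back from $W$.
Hence $0=N^n=(-K_X)^n-t^n$. A rational number whose $n$-th power is an
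integer is itself an integer, so $m=1$ or $m=2$.

Suppose that $m=2$. The involution of the double cover $D\to W$ is a linear
involution of $\PP^{n-1}$, so its fixed locus consists of two disjoint
nonempty linear subspaces. This locus is also the ramification locus. Since
$D$ and $W$ are smooth, it is locally the zero set of a Jacobian
determinant, so both subspaces are hyperplanes. As $n\geq3$, they cannot be
disjoint.

So $m=1$ and $W\simeq D\simeq\PP^{n-1}$. Put $P=\varphi^*\OO(1)$. Since $N$
has degree $t=n+1$ on a line of $D$, we have $N\equiv(n+1)P$. Pushing
forward gives $-K_X\equiv(n+1)\pi_*P$, and (C) concludes.
\end{proof}

When $\rho(X)\geq2$, Lemma \ref{ray} can be applied to the cone $E$ inside
$X$ itself. The resulting blow-down again satisfies the hypothesis of
Theorem \ref{main}, but it has no room for a cone of its own. This is how we
recognise it.

\begin{prop}\label{down}
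Suppose that $\tilde X$ is Fano and that $\rho(X)\geq2$. Then $X$ is the
blow-up of $\PP^n$ along a submanifold $Y$ of codimension two, and $a$ does
not lie over $Y$.
\end{prop}

\begin{proof}
Let $E$ be given by Proposition \ref{cone}, and let $\mu:X\to Z$ be the
contraction given by Lemma \ref{ray} for $E$. The curves contracted by $\mu$
have anticanonical degree at most $2<n$, so by \eqref{degree} none of them
passes through $a$. Hence $\mu$ is not a conic bundle. It is the blow-up of
a submanifold $Y\subset Z$ of codimension two, and its exceptional divisor
$G$ does not contain $a$. We also write $a$ for $\mu(a)$.

The divisor $E$ meets every fibre of $G\to Y$. In particular some ruling
meets $G$, and it is not contained in $G$ because it passes through $a$. By
the last assertion of Proposition \ref{cone},
\begin{equation}\label{positive}
G\cdot\Gamma>0\quad\text{for every curve }\Gamma\subset E.
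\end{equation}

\smallskip
\noindent$\bullet$ \emph{The blow-up $\tilde Z$ of $Z$ at $a$ is Fano.}
Regard $Y$ as lying in $\tilde Z$ and $G$ as lying in $\tilde X$. Then
$\tilde X$ is the blow-up $\tilde\mu:\tilde X\to\tilde Z$ of $Y$, and
\begin{equation}\label{canonical}
\tilde\mu^*(-K_{\tilde Z})=-K_{\tilde X}+G.
\end{equation}
Every curve of $\tilde Z$ is the image of a curve $\Gamma\subset\tilde X$
with $G\cdot\Gamma\geq0$. For a curve not contained in $Y$, take its strict
transform. For a curve in $Y$, take $\Gamma$ in $E\cap G$, which maps onto
$Y$, and use \eqref{positive}. By \eqref{canonical}, $-K_{\tilde Z}$ is
positive on every curve, so $\tilde Z$ is Fano by the criterion of
Section~\ref{prelim}.

\smallskip
\noindent$\bullet$ \emph{$Z$ is isomorphic to $\PP^n$.}
If not, Proposition \ref{cone} applied to $(Z,a)$ gives a divisor
$E'\subset Z$. Its rulings pass through $a$, so none is contained in $Y$.
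None meets $Y$ either: by a) and \eqref{canonical}, the strict transform
$\Gamma\subset\tilde X$ of such a ruling would have
$-K_{\tilde X}\cdot\Gamma=1-G\cdot\Gamma\leq0$. So $\mu^{-1}(E')$ is
disjoint from $G$. But the divisors $\mu^{-1}(E')$ and $E$ both contain $a$,
and $n\geq3$, so they have a curve in common. This contradicts
\eqref{positive}.
\end{proof}

\begin{lemm}\label{hyperplane}
Let $Y\subset\PP^n$, $n\geq3$, be a submanifold of codimension two and
degree $d$, and let $a\notin Y$. If the blow-up of $\PP^n$ along $Y$ and at
$a$ is Fano, then $Y$ lies in a hyperplane $H$ not containing $a$, and
$d\leq n$.
\end{lemm}

\begin{proof}
If $\ell$ is a line through $a$, its strict transform has anticanonical
degree $2-\operatorname{length}(\ell\cap Y)$, so the scheme $\ell\cap Y$ has
length at most one. Projection from $a$ therefore maps $Y$ isomorphically
onto a hypersurface of degree $d$ in $\PP^{n-1}$. Choose coordinates with
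$a=[1:0:\dots:0]$. Since $H^1(\PP^{n-1},\OO(1-d))=0$, the section $x_0$ of
$\OO_Y(1)$ is the restriction of a linear form $\lambda(x_1,\dots,x_n)$. The
hyperplane $H=\{x_0=\lambda\}$ contains $Y$ but not $a$. Finally, a line of
$H$ not contained in $Y$ has a strict transform of anticanonical degree
$n+1-d$, so $d\leq n$.
\end{proof}

\section{Proof of the theorem}

By Lemma \ref{direct}, the three cases give Fano manifolds. Conversely,
suppose that $\tilde X$ is Fano and that $X\not\simeq\PP^n$.

\begin{enumerate}
\item[$\bullet$] If $\rho(X)\geq2$, then Proposition \ref{down} and Lemma
\ref{hyperplane} show that $(X,a)$ is as in (iii).

\item[$\bullet$] If $\rho(X)=1$, the divisor $E$ of Proposition \ref{cone}
is ample. By b) and (D), the group $H_2(X,\ZZ)$ is infinite cyclic,
generated by a ruling $C$. Kodaira vanishing gives $H^2(X,\OO_X)=0$, so
every class in $H^2(X,\ZZ)$ comes from a line bundle. There is thus a line
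bundle $L$ with $L\cdot C=1$. Then $-K_X\equiv rL$, where
$r=-K_X\cdot C\geq n$ by \eqref{degree}, and (C) gives
$X\simeq{\mathcal Q}_n$. \qed
\end{enumerate}

\end{document}
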